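\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}

\title[Algebraicity of distal factors]{A short proof of the algebraicity of distal factors of strongly ergodic actions}
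\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ibarluc\'ia and Tsankov that, in a strongly ergodic system, every distal extension of a factor lies in the existential algebraic closure of that factor. The proof rests on a linear dependence lemma, obtained by evaluating functions along a single orbit. It needs no structure theory of compact extensions, no stability theory and no separability assumption. We also recover the accompanying rigidity results and the quantifier-free refinement of the theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Distal} measure-preserving systems, those built from a point by compact extensions and limits, form the structured part of the theory of Furstenberg~\cite{Fur} and Zimmer~\cite{Zim}. When combined with strong ergodicity, distality leads to rigidity with respect to Kechris's relation of \emph{weak containment}~\cite{Kec}. Ab\'ert and Elek~\cite{AE} discovered this for profinite actions, and Ioana and Tucker-Drob~\cite{ITD} showed that a strongly ergodic system has as a factor every distal system that it weakly contains. Ibarluc\'ia and Tsankov went on to prove the following. Here \emph{coalescent} means that all self-embeddings are surjective.

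\begin{theorem}[{\cite[Theorem~1.1]{IT}}]\label{th:i:rigidity}
For probability measure-preserving actions of a countable group $\Gamma$:
\begin{enumerate}
\item every strongly ergodic, distal system is coalescent and has a compact automorphism group;
\item weakly equivalent strongly ergodic, distal systems are isomorphic.
\end{enumerate}
\end{theorem}

Behind this lies their main theorem, a statement of continuous logic. We give it in its stronger form, with the \emph{existential} algebraic closure $\acl_\exists$. The definitions are recalled in Section~\ref{sec:framework}.

\begin{theorem}[{\cite[Theorem~1.2 and Section~6]{IT}}]\label{th:i:acl}
Let $\cZ\sub\cY\sub\cX$ be $\Gamma$-systems, with $\cX$ strongly ergodic and $\cY$ distal over $\cZ$. Then
\[
\cY\sub\acl_\exists^\cX(\cZ)\sub\acl^\cX(\cZ).
\]
\end{theorem}

The purpose of this note is to prove both theorems directly from the definitions. The idea is as follows. If a function belongs to an invariant module with $n$ generators over a factor, then in an ergodic system any $n+1$ copies of it over that factor are linearly dependent. On the other hand, a function in an ultrapower of $\cX$ that is not $\cX$-measurable has arbitrarily many linearly independent copies over $\cX$ in further ultrapowers. Strong ergodicity makes all these ultrapowers ergodic, so passing to an ultrapower creates no new compact extension of a factor of $\cX$. The rest is formal.

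Let us compare this with the earlier arguments. The first proof in \cite{IT} constructs bounded orthonormal bases for invariant modules and uses them to bound the size of ergodic, distal extensions. It also invokes the Furstenberg--Zimmer theorem that distality passes to intermediate extensions. A shortcut suggested in \cite[Remark~5.2]{IT} keeps the bases and then appeals to the transitivity of $\acl$. The second proof uses local stability and weak elimination of imaginaries, followed by module bases, and reaches $\acl_\exists$ by a further argument that is omitted there. For standard systems over the trivial factor, \cite[Lemma~2.6]{ITD} gives a compactness statement from which Theorem~\ref{th:i:rigidity} also follows, by an observation of Ioana recorded in \cite[Section~5]{IT}. That lemma relies on representing compact extensions as homogeneous skew products. None of these tools is used below.

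We do borrow ideas from these works. Lemma~\ref{l:dependence} is a basis-free variant of the multiplicity bound \cite[Lemma~3.8]{IT}, and it is analogous to Casorati's criterion for linear dependence over the constants in difference algebra~\cite{Coh}. Proposition~\ref{p:descent} is a relative, ultrapower version of \cite[Lemma~2.6]{ITD}, with the same induction along the tower. Producing independent copies from powers of an ultrafilter is a standard device of model theory, and it replaces the non-forking extension of \cite[Section~6]{IT}. The simplification comes from the pointwise proof of Lemma~\ref{l:dependence}, which works with arbitrary generators, and from applying the lemma to these copies.

Section~\ref{sec:framework} fixes the terminology and Section~\ref{sec:compact} contains the lemma. Theorems~\ref{th:i:rigidity} and~\ref{th:i:acl} are proved in Section~\ref{sec:acl}. Section~\ref{sec:qf}, which is not needed for them, derives from the same lemma the quantifier-free refinement \cite[Theorem~5.1]{IT}.

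\section{The framework}\label{sec:framework}

\subsection{Systems and distal extensions}

Fix a countable group $\Gamma$. A \emph{system} is a probability measure algebra $(\cX,\mu)$, not necessarily separable, with a measure-preserving action of $\Gamma$. It is complete for the metric $d(a,b)=\mu(a\mathbin{\triangle}b)$, and it comes from an action on a probability space $X$, for instance its Stone space. A \emph{factor} is a closed, invariant subalgebra. An \emph{embedding} is an equivariant, measure-preserving Boolean homomorphism, and a \emph{$\cZ$-embedding} is one that is the identity on the factor $\cZ$. An embedding $\phi$ induces an equivariant linear isometry between the $L^2$-spaces, again written $\phi$, with $\phi(cg)=\phi(c)\phi(g)$ for bounded~$c$.

Let $\cZ\sub\cY$ be a factor. The \emph{$\cZ$-module generated by} $h_1,\dots,h_n\in L^2(\cY)$ is the closure of the set of sums $\sum_l c_lh_l$ with $c_l\in L^\infty(\cZ)$. The extension $\cZ\sub\cY$ is \emph{compact} if the finitely generated, $\Gamma$-invariant $\cZ$-modules span a dense subspace of $L^2(\cY)$. (In \cite{IT}, $L^2(\cY)$ is required to be a direct sum of such modules; we will not need this.) The extension is \emph{distal} if there is an increasing tower of factors $(\cY_\beta)_{\beta\le\alpha}$ from $\cY_0=\cZ$ to $\cY_\alpha=\cY$ in which each $\cY_\beta\sub\cY_{\beta+1}$ is compact and each limit stage is generated by the preceding ones. A system is distal if it is distal over the trivial factor.

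\subsection{Ultrapowers and strong ergodicity}

Let $\cU$ be an ultrafilter on a set $I$. The \emph{ultrapower} $\cX^\cU$ is the system whose elements are the classes $[a_i]$ of families $(a_i)\in\cX^I$, where two families are identified if $\lim_{i\to\cU}d(a_i,b_i)=0$. The operations are coordinatewise and $\mu([a_i])=\lim_{i\to\cU}\mu(a_i)$. The constant families identify $\cX$ with a factor of $\cX^\cU$. Thus $[a_i]\in\cX$ exactly when $(a_i)$ converges in $\cX$ along $\cU$.

The system $\cX$ is \emph{strongly ergodic} if for each $\eps>0$ there are $\delta>0$ and a finite $S\sub\Gamma$ such that $\max_{\gamma\in S}d(a,\gamma a)\ge\delta$ whenever $\eps<\mu(a)<1-\eps$. This condition clearly passes to ultrapowers, so \emph{all ultrapowers of $\cX$ are ergodic}. That is the only way in which we use it.

A system is \emph{weakly contained} in $\cX$ if it embeds in an ultrapower of $\cX$ (see \cite{CKT} for the equivalence with Kechris's definition). Two systems are \emph{weakly equivalent} if each is weakly contained in the other.

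\subsection{Algebraic closure}

A \emph{quantifier-free formula over $\cZ$} is a continuous function of finitely many expressions $\mu(t)$, where $t$ is built from variables and elements of $\cZ$ using the Boolean operations and the action of $\Gamma$. An \emph{$\inf$-formula} is obtained from one by taking the infimum over some of the variables. A closed set $A\sub\cX$ is \emph{existentially definable over $\cZ$} if $d(\cdot,A)$ is a uniform limit of $\inf$-formulas over $\cZ$. The union of all compact sets of this kind is $\acl_\exists^\cX(\cZ)$. Allowing arbitrary formulas of continuous logic~\cite{BBHU} gives $\acl^\cX(\cZ)$, which therefore contains $\acl_\exists^\cX(\cZ)$.

\section{A basic fact about invariant modules}\label{sec:compact}

\begin{lemma}\label{l:dependence}
Let $M\sub L^2(\cY)$ be a $\Gamma$-invariant $\cZ$-module generated by $n$ functions, and let $\phi_0,\dots,\phi_n$ be embeddings of $\cY$ into an ergodic system $\cX$ that agree on $\cZ$. Then for every $f\in M$, the functions $\phi_0f,\dots,\phi_nf$ are linearly dependent over $\C$.
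\end{lemma}

\begin{proof}
For $g\in L^2(\cY)$, put $\Phi g=(\phi_0g,\dots,\phi_ng)\colon X\to\C^{n+1}$. Let $h_1,\dots,h_n$ generate $M$, and let $H(x)$ be the span of the vectors $\Phi h_1(x),\dots,\Phi h_n(x)$. This is a proper subspace of $\C^{n+1}$. If $g=\sum_l c_lh_l$ with $c_l\in L^\infty(\cZ)$, then $\Phi g=\sum_l\phi_0(c_l)\,\Phi h_l$, so $\Phi g(x)\in H(x)$ almost everywhere. The same holds for every $g\in M$, since $L^2$-convergent sequences have subsequences converging almost everywhere. Taking $g=\gamma^{-1}f$ and writing $F=\Phi f$, we find that for almost every $x$,
\[
F(\gamma x)\in H(x)\quad\text{for all }\gamma\in\Gamma.
\]

Let $R\sub\C^{n+1}$ be the support of the distribution of $F$. If $O$ is an open set meeting $R$, then $F^{-1}(O)$ has positive measure, so by ergodicity it meets almost every orbit. Letting $O$ range over a countable base, we see that the closure of $F(\Gamma x)$ contains $R$ for almost every $x$.

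Fix one point $x$ with both properties. Then $R\sub H(x)$, so a non-zero linear form vanishing on $H(x)$ annihilates $F$ almost everywhere.
\end{proof}

\begin{remark}
The countability of $\Gamma$ is used nowhere else, and it is inessential here. For any discrete group, countably many translates of each of the sets $F^{-1}(O)$ cover $X$ up to a null set, so only countably many $\gamma$ need to be considered.
\end{remark}

\section{Distal extensions and algebraic closure}\label{sec:acl}

\begin{prop}\label{p:descent}
Let $\cZ$ be a factor of a strongly ergodic system $\cX$. Then every distal extension $\cY$ of $\cZ$ inside an ultrapower $\cX^\cU$ is contained in $\cX$.
\end{prop}

\begin{proof}
As $\cX$ is a closed subalgebra of $\cX^\cU$, induction along a tower reduces us to the case where $\cY$ is compact over $\cZ$. It then suffices to show that $f\in L^2(\cX)$ whenever $f$ belongs to an invariant $\cZ$-module in $L^2(\cY)$ with finitely many generators, say $n$.

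Let $I$ be the index set of $\cU$, and let $\cV$ be the ultrafilter on $I^{n+1}$ for which $\lim_\cV=\lim_{i_0\to\cU}\cdots\lim_{i_n\to\cU}$. For $k\le n$, define an $\cX$-embedding
\[
\phi_k\colon\cX^\cU\to\cX^\cV,\qquad [a_i]_{i\in I}\mapsto[a_{i_k}]_{(i_0,\dots,i_n)\in I^{n+1}}.
\]
Let $\E$ be the orthogonal projection of $L^2(\cX^\cU)$ onto $L^2(\cX)$. For $a=[a_i]$, $b=[b_i]$ and $k<l$, we have
\[
\mu(\phi_ka\cap\phi_lb)=\lim_{i\to\cU}\lim_{j\to\cU}\mu(a_i\cap b_j)
=\lim_{i\to\cU}\ip{\one_{a_i},\E\one_b}=\ip{\one_a,\E\one_b}.
\]
The last step uses that $\lim_{i\to\cU}\ip{\one_{a_i},u}=\ip{\one_a,u}$ for $u\in L^2(\cX)$, which holds by definition for indicators and hence for all $u$. By linearity and density, $\ip{\phi_kg,\phi_lg}=\ip{g,\E g}$ for every $g\in L^2(\cX^\cU)$.

Take $g=f-\E f$. Then $\phi_kf=\E f+\phi_kg$, and the functions $\phi_0g,\dots,\phi_ng$ are orthogonal to one another and to $L^2(\cX)$. Since $\cX^\cV$ is ergodic, Lemma~\ref{l:dependence} gives scalars $\lambda_k$, not all zero, with $\sum_k\lambda_k\phi_kf=0$. Hence
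\[
0=\Big\|\sum_k\lambda_k\phi_kg\Big\|_2^2=\sum_k|\lambda_k|^2\,\|g\|_2^2,
\]
so $g=0$ and $f\in L^2(\cX)$.
\end{proof}

Write $\Emb_\cZ(\cY,\cX)$ for the space of $\cZ$-embeddings $\cY\to\cX$, with the topology of pointwise convergence. The next result contains Theorem~\ref{th:i:acl}. The formulas in its proof come from the usual way of recovering the distance to a zero set; compare \cite[Proposition~9.19]{BBHU}.

\begin{theorem}\label{th:main}
Let $\cZ\sub\cY\sub\cX$, with $\cX$ strongly ergodic and $\cY$ distal over $\cZ$. Then $K=\Emb_\cZ(\cY,\cX)$ is compact. For every $a\in\cY$, the set $A=\{\phi(a):\phi\in K\}$ contains $a$, is compact, and is existentially definable over $\cZ$.
\end{theorem}

\begin{proof}
A map $\theta\colon\cY\to\cX$ belongs to $K$ if and only if all the quantities
\begin{gather*}
d\big(\theta(b\cap c),\theta(b)\cap\theta(c)\big),\qquad d\big(\theta(\neg b),\neg\theta(b)\big),\qquad d\big(\theta(\gamma b),\gamma\theta(b)\big),\\
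|\mu(\theta(b))-\mu(b)|,\qquad d(\theta(z),z)
\end{gather*}
vanish, for $b,c\in\cY$, $\gamma\in\Gamma$ and $z\in\cZ$. Let $D$ be the set of their finite sums, with repetitions allowed. Each $\Delta\in D$ is a quantifier-free formula over $\cZ$ in finitely many of the variables $\theta(b)$. We claim:
\begin{itemize}
\item[$(*)$] If $\theta_i\colon\cY\to\cX$ are maps and $\cU$ is an ultrafilter with $\lim_{i\to\cU}\Delta(\theta_i)=0$ for all $\Delta\in D$, then $(\theta_i)$ converges pointwise along $\cU$ to an element of $K$.
\end{itemize}
Indeed, $b\mapsto[\theta_i(b)]$ is a $\cZ$-embedding of $\cY$ into $\cX^\cU$. Its image is distal over $\cZ$, so it lies in $\cX$ by Proposition~\ref{p:descent}.

By $(*)$, every ultrafilter on $K$ converges. Thus $K$ is compact, and so is its continuous image $A$. Also $a\in A$, because the inclusion map belongs to $K$.

For $\Delta\in D$, consider the $\inf$-formula
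\[
P_\Delta(x)=\inf_\theta\big(d(x,\theta(a))+\Delta(\theta)\big).
\]
Taking $\theta\in K$ shows that $P_\Delta\le d(\cdot,A)\le1$. Given $\eps>0$, it remains to find $\Delta$ with $P_\Delta\ge d(\cdot,A)-\eps$. If there is none, choose for each $\Delta$ an element $x_\Delta\in\cX$ and a map $\theta_\Delta$ with
\[
d(x_\Delta,\theta_\Delta(a))+\Delta(\theta_\Delta)<d(x_\Delta,A)-\eps.
\]
Then $\Delta(\theta_\Delta)<1$ and $d(\theta_\Delta(a),A)>\eps$. Let $\cU$ be an ultrafilter on $D$ containing all the sets $\Delta_0+D$, $\Delta_0\in D$; these have the finite intersection property. For $m\ge1$ and $\Delta\in m\Delta_0+D$ we have $\Delta_0(\theta_\Delta)<1/m$, so $(*)$ applies. Hence $\theta_\Delta(a)$ converges along $\cU$ to a point of $A$, which is absurd.
\end{proof}

Theorem~\ref{th:i:rigidity} is contained in the next two corollaries. We deduce them as in \cite{IT}.

\begin{cor}\label{c:coalescent}
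If $\cX$ is strongly ergodic and distal over $\cZ$, then every $\cZ$-embedding $\cX\to\cX$ is surjective, and the group $\Aut_\cZ(\cX)$ of automorphisms fixing $\cZ$ pointwise is compact.
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:main} with $\cY=\cX$, and let $\phi\in K$ and $a\in\cX$. The compact metric space $A$ is mapped isometrically into itself by $\phi$, hence onto itself. So $a$ is in the image of $\phi$. It follows that $\Aut_\cZ(\cX)=K$.
\end{proof}

\begin{cor}
Let $\cX$ be strongly ergodic. Every distal system $\cY$ weakly contained in $\cX$ embeds in $\cX$. If $\cX$ and $\cY$ are both strongly ergodic and distal, and they are weakly equivalent, then they are isomorphic.
\end{cor}

\begin{proof}
The first statement, which is the theorem of \cite{ITD}, is Proposition~\ref{p:descent} for trivial $\cZ$. In the second, it provides embeddings $\phi\colon\cY\to\cX$ and $\psi\colon\cX\to\cY$. By Corollary~\ref{c:coalescent}, $\phi\circ\psi$ is surjective, and therefore so is $\phi$.
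\end{proof}

\section{Quantifier-free types}\label{sec:qf}

Let $\cZ\sub\cX$ and $f_0,f\in L^\infty(\cX)$. We write $f\equiv_\cZ f_0$ if $(\gamma f)_{\gamma\in\Gamma}$ and $(\gamma f_0)_{\gamma\in\Gamma}$ have the same joint distribution with $\cZ$, that is, if $f$ and $f_0$ have the same quantifier-free type over $\cZ$. Equivalently, $f=\psi f_0$ for some $\psi\in\Emb_\cZ(\cW,\cX)$, where $\cW$ is the factor generated by $\cZ$ and $f_0$. The case $\cY=\cX$ of the following is \cite[Theorem~5.1]{IT}.

\begin{theorem}\label{th:qf}
Let $\cZ\sub\cY\sub\cX$, with $\cX$ strongly ergodic and $\cY$ distal over $\cZ$, and let $f_0\in L^\infty(\cY)$. Then $\{f\in L^\infty(\cX):f\equiv_\cZ f_0\}$ is compact in the $L^2$-norm.
\end{theorem}

This would follow at once from Theorem~\ref{th:main} and the Furstenberg--Zimmer theorem that $\cW$ is distal over $\cZ$. To avoid the latter, we adapt the cardinality argument of \cite{IT}, counting embeddings instead of bounding the size of distal systems.

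\begin{lemma}\label{l:count}
If $\cY$ is distal over $\cZ$, there is a cardinal $\kappa$ such that $\cY$ has at most $\kappa$ many $\cZ$-embeddings into any ergodic extension of $\cZ$.
\end{lemma}

\begin{proof}
Let $(\cY_\beta)_{\beta\le\alpha}$ be a tower, and let $\lambda\ge2^{\aleph_0}$ be the cardinality of $L^2(\cY)$. Fix an embedding of $\cY_\beta$ into an ergodic system and consider its extensions to $\cY_{\beta+1}$. If $f\in L^2(\cY_{\beta+1})$ lies in a finitely generated, invariant $\cY_\beta$-module, then by Lemma~\ref{l:dependence} its possible images span a finite-dimensional space, so there are at most $\lambda$ of them. The images of all such $f$ determine the extension, so there are at most $\lambda^\lambda$ extensions. There is no choice to make at limit stages, and we can take $\kappa=(\lambda^\lambda)^{|\alpha|}$.
\end{proof}

The second lemma is the classical construction of ergodic joinings, as in \cite[Section~3]{IT}, carried out for an arbitrary family.

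\begin{lemma}\label{l:joining}
Let $\cX$ and $\cY$ be ergodic, let $\cW\sub\cY$ be a factor, and let $\psi_j\colon\cW\to\cX$, $j\in J$, be embeddings. Then there is an ergodic system $\cX'\supseteq\cX$ such that each $\psi_j$ extends to an embedding $\cY\to\cX'$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the Stone spaces of $\cX$ and $\cY$. View $a\in\cX$ as a clopen subset of $X\times Y^J$, and for $b\in\cY$ let $b^j$ be the clopen set given by $b$ in coordinate $j$. Let $Q$ be the compact, convex set of invariant Radon probability measures $\nu$ on $X\times Y^J$ that have the given measures as marginals on $X$ and on each copy of $Y$, and that satisfy $\nu(\psi_j(b)\mathbin{\triangle}b^j)=0$ for all $b\in\cW$ and $j\in J$. The formula
\[
\nu\Big(a\cap\bigcap_{j\in S}b_j^{\,j}\Big)=\int_a\prod_{j\in S}\psi_j\big(\E(\one_{b_j}\mid\cW)\big)\,d\mu\qquad(S\sub J\text{ finite})
\]
defines a finitely additive measure on the clopen sets, whose Radon extension belongs to $Q$. So $Q$ is non-empty and has an extreme point $\nu$.

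If we condition $\nu$ on an invariant set of positive measure, the marginals do not change, because they are ergodic, and null sets remain null. The conditioned measure is thus in $Q$, and extremality implies that $\nu$ is ergodic. Let $\cX'$ be its measure algebra, and extend $\psi_j$ by $b\mapsto b^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qf}]
The set is closed, since $L^2$-limits preserve joint distributions. If it is not totally bounded, there are $\eps>0$ and $\theta_m\in\Emb_\cZ(\cW,\cX)$, $m\in\N$, with $\|\theta_mf_0-\theta_{m'}f_0\|_2\ge\eps$ for $m\ne m'$.

Take a set $J$ of cardinality greater than the $\kappa$ of Lemma~\ref{l:count}. Let $\cU$ be an ultrafilter on the set of finite subsets $S\sub J$ that contains $\{S:j\in S\}$ for every $j$. For each $S$, choose a map $m_S\colon J\to\N$ that is injective on $S$. Then $\psi_j(b)=[\theta_{m_S(j)}(b)]_S$ defines $\cZ$-embeddings $\psi_j\colon\cW\to\cX^\cU$. Approximating $f_0$ by simple functions, we get, for $j\neq j'$,
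\[
\|\psi_jf_0-\psi_{j'}f_0\|_2=\lim_{S\to\cU}\|\theta_{m_S(j)}f_0-\theta_{m_S(j')}f_0\|_2\ge\eps.
\]
So the $\psi_j$ are distinct. As $\cX^\cU$ and $\cY$ are ergodic, Lemma~\ref{l:joining} extends them to more than $\kappa$ distinct $\cZ$-embeddings of $\cY$ into one ergodic system. This contradicts Lemma~\ref{l:count}.
\end{proof}

\end{document}
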